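\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\BC}{Cov}

\title{Persistence of asymptotic variance\\ under invariant transports: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Klatt, Last, Lotz and Yogeshwaran showed that two invariant transports of a
stationary random measure on $\R^d$ produce the same asymptotic variance if
their two-point Palm expectations are close in an integrated sense. They
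deduced that mixing transports preserve hyperuniformity. We give short proofs
of both theorems in full generality. The first follows from one formula for a
second moment, and the second from an exact expression for the variance lost
by averaging over translates. No moment measure or spectral measure of a
transported measure is needed. We also give short proofs of their theorems on
randomized transports and on stopping sets.
\end{abstract}

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

Consider a stationary random measure $\Psi$ on $\R^d$ with finite intensity.
Fix a \emph{window} $W$, by which we mean a bounded Borel set of positive
Lebesgue measure $\lambda_d(W)$, and put
\begin{equation}\label{e:vr}
v_r(\Psi):=\frac{\BV[\Psi(rW)]}{\lambda_d(rW)}\in[0,\infty],\qquad r>0.
\end{equation}
If $v_r(\Psi)$ converges as $r\to\infty$, its limit is the \emph{asymptotic
variance} of $\Psi$. When this limit is zero, $\Psi$ is called
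\emph{hyperuniform} with respect to $W$; see \cite{TS03} and the survey
\cite{LR25}.

We are concerned with what happens to this limit when mass is moved at random.
Independently displaced lattices were studied in \cite{GS75}, and displacement
fields in \cite{Gab04}. For $d\le2$, stationary displacements with a finite
$d$-th moment keep a lattice hyperuniform, whereas for $d\ge3$ even
arbitrarily small ones may fail to do so \cite{DFHL24}. Positive results in
all dimensions hold under strong mixing and moment assumptions \cite{Fli26}.
Under moment assumptions, a Taylor expansion of the transport also controls
the order of the fluctuations \cite{LK26}. The criterion of Klatt, Last, Lotz
and Yogeshwaran \cite{KLLY} needs no moments of the displacements, and it lets
the transport depend on the measure being moved.

Our aim is a simpler proof of that criterion. The main theorem
\cite[Theorem 3.1]{KLLY} compares the \emph{destinations} $K\Phi$ and $L\Phi$
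of a \emph{source} $\Phi$ under two transport kernels. Its companion
\cite[Theorem 3.5]{KLLY} compares $K\Phi$ with $\Phi$. They are Theorems
\ref{t:two} and \ref{t:one} below. The original proof, which is the only one
we know, computes the reduced second moment measures of the destinations. It
shows that their difference is a signed measure of finite variation and mass
zero, and then returns to variances. For the companion theorem it also
determines the spectral measure of a convolution of $\Phi$ and compares two
spectral integrals.

Two observations make these intermediate objects unnecessary. First, follow a
pair of mass elements that start with separation $y$. Given that one of them
lands in $rW$, the other does so with a probability that tends to $1$,
whatever the transport. The second moment of $K\Phi(rW)$ per unit volume is
the integral of this probability over $y$. The hypothesis of Theorem
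\ref{t:two} is then just a majorant for dominated convergence in $y$. Second,
the mean transport replaces $\Phi(rW)$ by an average of its translates. This
lowers the variance by exactly half the mean variance of the difference of two
translates. Hyperuniformity therefore persists because variances are
nonnegative. For equality of asymptotic variances it only remains to estimate
$\BV[\Phi(rW+z)-\Phi(rW)]$ for a fixed $z$, a quantity that involves no
transport.

We take from \cite{KLLY} the framework, the choice of the mean transport as
comparison kernel, and the use of Campbell's formula together with the
continuity of the covariogram. The separation of low and high frequencies in
Lemma \ref{l:shift} is also used in \cite[Lemma 3.9]{KLLY}; compare
\cite{BH24}. None of the results of \cite{KLLY} is used. Its formulas for the
spectral measures of the destinations are neither needed nor reproved.

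Section \ref{s:prelim} fixes notation, and Section \ref{s:main} contains the
complete proofs of the two theorems. The last two sections are independent
supplements. Section \ref{s:rand} obtains \cite[Theorems 4.1 and 4.3]{KLLY},
on which the hyperuniformerer rests, from a bound on a conditional variance.
Section \ref{s:stop} derives the stopping set criterion
\cite[Theorem 6.1]{KLLY}, under weaker assumptions, from an
inclusion--exclusion bound in the style of Poinas \cite{Poi19}.

\section{Preliminaries}\label{s:prelim}

\subsection{Invariant random measures and kernels}

We work on a Borel probability space $(\Omega,\mathcal A,\BP)$ with a
measurable flow $(\theta_x)_{x\in\R^d}$ that preserves $\BP$. Let $\Phi$ be a
random measure on $\R^d$ that is \emph{invariant}, meaning that
$\Phi(\omega,B+x)=\Phi(\theta_x\omega,B)$, and that has intensity
$\gamma\in(0,\infty)$. Its Palm probability measure $\BP_0$ is defined by
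\begin{equation}\label{e:palm1}
\BE\int f(x,\theta_x)\,\Phi(\md x)=\gamma\int\BE_0 f(x,\theta_0)\,\md x .
\end{equation}
Suppose that $\Phi$ is \emph{locally square-integrable}, so that
$\BE\Phi(B)^2<\infty$ for bounded $B$. Then its reduced second moment measure
$\alpha$ and its two-point Palm probability measures $\BP_{0,y}$ are defined by
\begin{equation}\label{e:palm2}
\BE\iint f(x,z-x,\theta_x)\,\Phi(\md x)\,\Phi(\md z)
=\iint\BE_{0,y}f(x,y,\theta_0)\,\md x\,\alpha(\md y).
\end{equation}
In both formulas $f\ge0$ is an arbitrary measurable function.

A probability kernel $K$ from $\Omega\times\R^d$ to $\R^d$, written as a family
of random probability measures $K_x$, is \emph{invariant} if
$K_x(\omega,B+x)=K_0(\theta_x\omega,B)$. Equivalently,
\begin{equation}\label{e:inv}
K_z(\omega,B)=K_{z-x}(\theta_x\omega,B-x),\qquad x,z\in\R^d.
\end{equation}
The destination is $K\Phi:=\int K_x\,\Phi(\md x)$, and $K_x^*:=K_x(\cdot+x)$ is
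the law of the displacement at $x$. For a finite signed measure $\nu$ we write
$\|\nu\|:=\sup_{|f|\le1}|\int f\,\md\nu|$.

\subsection{Windows and variances}

The normalized covariogram $c(z):=\lambda_d(W\cap(W+z))/\lambda_d(W)$ takes
values in $[0,1]$. It tends to $1$ as $z\to0$, because translation is
continuous in $L^1$. Moreover,
\begin{equation}\label{e:cov}
\int\I_{rW}(x+u)\I_{rW}(x+v)\,\md x=\lambda_d(rW)\,c\Big(\frac{u-v}{r}\Big).
\end{equation}
Let $\hat f(k):=\int e^{-i\langle k,x\rangle}f(x)\,\md x$. Following
\cite{BH24}, the window is called \emph{Fourier smooth} if there are
$C,\vartheta>0$ such that
\begin{equation}\label{e:smooth}
|\widehat{\I_W}(k)|\le C(1+\|k\|)^{-(d+\vartheta)/2},\qquad k\in\R^d.
\end{equation}

Let $\Phi$ be locally square-integrable, with covariance measure
$\beta:=\alpha-\gamma^2\lambda_d$. For bounded measurable $f\colon\R^d\to\R$
with bounded support,
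\begin{equation}\label{e:var}
\BV\Big[\int f\,\md\Phi\Big]=\iint f(x)f(x+y)\,\md x\,\beta(\md y)
=\frac1{(2\pi)^d}\int|\hat f|^2\,\md\hat\beta .
\end{equation}
The first equality is a special case of \eqref{e:palm2}. The second is
Bochner's theorem for positive definite measures. The \emph{Bartlett spectral
measure} $\hat\beta$ is nonnegative and satisfies
$\sup_k\hat\beta(k+[0,1]^d)<\infty$; see \cite{Bre20} and
\cite[\S4, in particular Proposition 4.9]{BF75}. We need $\hat\beta$ only
once, to exploit the assumption \eqref{e:smooth}.

\section{Persistence of the asymptotic variance}\label{s:main}

In this section $\Phi$ is invariant and locally square-integrable. The window
$W$ is arbitrary; in \cite{KLLY} it is convex and has $0$ as an interior point.

\subsection{Two destinations of one source}

\begin{theorem}\label{t:two}
Let $K$ and $L$ be invariant probability kernels, put
$\kappa(y):=\|\BE_{0,y}[K_y\otimes K_0-L_y\otimes L_0]\|$, and suppose that
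\begin{equation}\label{e:mix}
\int\kappa(y)\,\alpha(\md y)<\infty .
\end{equation}
Then $v_r(K\Phi)=v_r(L\Phi)+o(1)$ as $r\to\infty$. Hence, if one destination
has an asymptotic variance in $[0,\infty]$, the other has the same one. In
particular, either both or neither are hyperuniform with respect to $W$.
\end{theorem}

\begin{proof}
Let $B:=rW$, and consider the probability measures
$P_y:=\BE_{0,y}[K_y\otimes K_0]$. By \eqref{e:inv}, the product $K_z(B)K_x(B)$
is $K_{z-x}(B-x)K_0(B-x)$ evaluated at $\theta_x$. So \eqref{e:palm1},
\eqref{e:palm2} and \eqref{e:cov} give
\begin{align*}
\BE\,K\Phi(B)&=\gamma\,\BE_0\iint\I_B(x+u)\,\md x\,K_0(\md u)
=\gamma\lambda_d(B),\\
\BE[K\Phi(B)^2]&=\iiint\I_B(x+u)\I_B(x+v)\,\md x\,P_y(\md(u,v))\,\alpha(\md y)
=\lambda_d(B)\int p_r\,\md\alpha,
\end{align*}
where $p_r(y):=\int c((u-v)/r)\,P_y(\md(u,v))$. Define $q_r$ in the same way
from $L$. Since $0\le c\le1$, we have $|p_r-q_r|\le\kappa$. Therefore
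\[
v_r(K\Phi)=v_r(L\Phi)+\int(p_r-q_r)\,\md\alpha ,
\]
where the integral is finite even if the variances are not. For every $y$,
both $p_r(y)$ and $q_r(y)$ tend to $1$. By dominated convergence the integral
tends to $0$.
\end{proof}

\subsection{Source versus destination}

\begin{theorem}\label{t:one}
Let $K$ be an invariant probability kernel and $\mu:=\BE_0[K_0^*]$. Suppose
that \eqref{e:mix} holds with
\begin{equation}\label{e:kappa2}
\kappa(y):=\big\|\BE_{0,y}[K_y^*\otimes K_0^*]-\mu\otimes\mu\big\| .
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $\Phi$ is hyperuniform with respect to $W$, then so is
$K\Phi$.
\item[\rm(ii)] If $|\beta|(\R^d)<\infty$ or $W$ is Fourier smooth, then
\begin{equation}\label{e:ratio}
\lim_{r\to\infty}\frac{1+v_r(K\Phi)}{1+v_r(\Phi)}=1 .
\end{equation}
Hence, if one of $\Phi$ and $K\Phi$ has an asymptotic variance in
$[0,\infty]$, the other has the same one.
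\end{enumerate}
\end{theorem}

When $|\beta|(\R^d)<\infty$ the limit does exist, since
$v_r(\Phi)=\int c(y/r)\,\beta(\md y)\to\beta(\R^d)$. The proof of the theorem
is based on the quantity
\[
\Delta_r(z):=\frac{\BV[\Phi(rW+z)-\Phi(rW)]}{\lambda_d(rW)}\in[0,4v_r(\Phi)].
\]

\begin{proof}
Let $L_x:=\mu(\cdot-x)$. The signed measure
$\BE_{0,y}[K_y\otimes K_0-L_y\otimes L_0]$ is the translate by $(y,0)$ of the
one in \eqref{e:kappa2}, so Theorem \ref{t:two} applies. We have
$L\Phi(rW)=\int Y_u\,\mu(\md u)$, where the variables $Y_u:=\Phi(rW-u)$ are
square-integrable and identically distributed. By stationarity,
\[
\BC[Y_u,Y_v]=\BV[Y_0]-\tfrac12\BV[Y_u-Y_v]
=\lambda_d(rW)\big(v_r(\Phi)-\tfrac12\Delta_r(u-v)\big).
\]
Integrating against $\mu\otimes\mu$ gives $\BV[L\Phi(rW)]$, and so
\begin{equation}\label{e:loss}
v_r(K\Phi)=v_r(\Phi)-\frac12\iint\Delta_r(u-v)\,\mu(\md u)\,\mu(\md v)+o(1).
\end{equation}
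As $\Delta_r\ge0$, this proves (i). For (ii), divide \eqref{e:loss} by
$1+v_r(\Phi)$. The integrand is then at most $4$, and it tends to $0$ by the
next lemma. Dominated convergence yields \eqref{e:ratio}.
\end{proof}

\begin{lemma}\label{l:shift}
If $|\beta|(\R^d)<\infty$ or $W$ is Fourier smooth, then
$\Delta_r(z)=o(1+v_r(\Phi))$ for each $z\in\R^d$.
\end{lemma}

\begin{proof}
Apply \eqref{e:var} to $f:=\I_{rW+z}-\I_{rW}$. In the first case, the
Cauchy--Schwarz inequality gives
\[
\Delta_r(z)\le|\beta|(\R^d)\,\frac{\|f\|_2^2}{\lambda_d(rW)}
=2|\beta|(\R^d)\,(1-c(z/r))\to0 .
\]
In the second case, use
$|\hat f(k)|\le\min\{\|k\|\|z\|,2\}\,|\widehat{\I_{rW}}(k)|$ and
$\widehat{\I_{rW}}(k)=r^d\,\widehat{\I_W}(rk)$. For $\varepsilon>0$, the
contributions of $\|k\|\le\varepsilon$ and $\|k\|>\varepsilon$ give
\[
\Delta_r(z)\le\varepsilon^2\|z\|^2v_r(\Phi)
+\frac{4C^2r^{-\vartheta}}{(2\pi)^d\lambda_d(W)}
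\int_{\|k\|>\varepsilon}\|k\|^{-d-\vartheta}\,\hat\beta(\md k).
\]
The integral is finite because $\hat\beta$ is uniformly bounded on unit cubes.
Divide by $1+v_r(\Phi)$, and let first $r\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Both theorems are now proved. Two further facts can be read off from the
proofs.

\begin{remark}\rm
The conclusion of Lemma \ref{l:shift} is necessary as well as sufficient for
\eqref{e:ratio} to hold for all kernels satisfying \eqref{e:mix}. Indeed, the
kernel $K_x=\frac12(\delta_x+\delta_{x+z})$ has $\kappa\equiv0$ and
$v_r(K\Phi)=v_r(\Phi)-\frac14\Delta_r(z)$.
\end{remark}

\begin{remark}\rm
Total variation entered only as a majorant of $|p_r-q_r|$. The function $c$ is
the characteristic function of the probability density
$(2\pi)^{-d}|\widehat{\I_W}|^2/\lambda_d(W)$. Both theorems therefore remain
true with $\kappa$ replaced by the smaller coefficient
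\[
\sup_{k\in\R^d}\Big|\int e^{i\langle k,u-v\rangle}\,
\BE_{0,y}[K_y\otimes K_0-L_y\otimes L_0](\md(u,v))\Big| .
\]
For example, let $K_x=\delta_{x+Z(x)}$ in Theorem \ref{t:one}, with a
stationary field $Z$ independent of $\Phi$. Then this coefficient equals
$\sup_k|\BC[e^{i\langle k,Z(y)\rangle},e^{i\langle k,Z(0)\rangle}]|$. By the
usual covariance inequality for bounded variables \cite[Section 1.2.2]{Dou94},
it is at most $16$ times the strong mixing coefficient of $Z(0)$ and $Z(y)$.
Compare \cite{Fli26,LK26}.
\end{remark}

\section{Randomized transports}\label{s:rand}

Now let $\Phi$ be an invariant, purely discrete random measure with finite
intensity. It need not be locally square-integrable. Let $L$ be an invariant
probability kernel, and put $T(\md(x,y)):=L_x(\md y)\Phi(\md x)$. The atoms $x$
of $\Phi$, their masses $\Phi\{x\}$ and the measures $L_x$ at the atoms are all
determined by $T$.

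\begin{theorem}\label{t:rand}
Suppose that $\BE_0\Phi\{0\}<\infty$. Let $K$ be a probability kernel, not
necessarily invariant, such that for distinct atoms $x,y$ of $\Phi$,
\begin{equation}\label{e:rand}
\BE[K_x\mid T]=L_x,\qquad\BE[K_x\otimes K_y\mid T]=L_x\otimes L_y .
\end{equation}
Then $K\Phi$ is locally square-integrable if and only if $L\Phi$ is, and
$v_r(K\Phi)=v_r(L\Phi)+o(1)$.
\end{theorem}

\begin{proof}
Let $B:=rW$. Given $T$, the sum $K\Phi(B)=\sum_x\Phi\{x\}K_x(B)$ has
uncorrelated terms and mean $L\Phi(B)$. A $[0,1]$-valued variable with mean $p$
has variance at most $p-p^2$. Hence $\BV[K\Phi(B)]=\BV[L\Phi(B)]+R$, where, by
\eqref{e:palm1} and \eqref{e:cov},
\begin{align*}
0\le R&\le\BE\int\Phi\{x\}\big(L_x(B)-L_x(B)^2\big)\,\Phi(\md x)\\
&=\gamma\lambda_d(B)\,\BE_0\Big[\Phi\{0\}\iint
\Big(1-c\Big(\frac{u-v}{r}\Big)\Big)L_0(\md u)\,L_0(\md v)\Big].
\end{align*}
The last expectation is finite for every window, and it tends to $0$ by
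dominated convergence.
\end{proof}

A stationary $\Phi$ has either no atoms or infinitely many, so the first
condition in \eqref{e:rand} is a marginal of the second. Thus the theorem
contains \cite[Theorem 4.1]{KLLY}. It also contains \cite[Theorem 4.3]{KLLY},
where $T$ is only assumed stationary and the $K_x$ are conditionally
independent with means $L_x$. Indeed, the bound on $R$ depends only on the law
of $T$, so it can be evaluated on the canonical space of $T$. No invariant
version of $K$ has to be constructed.

\section{Stopping sets and the mixing condition}\label{s:stop}

Let $\Phi$ and $\Gamma$ be independent, invariant, simple point processes with
intensity $\gamma$. We write $\rho(x)$, $x\in(\R^d)^n$, for the translation
invariant correlation functions of either process. Assume that
\begin{equation}\label{e:decay}
|\rho(x,x')-\rho(x)\rho(x')|\le C_{p+q}\,\delta(s),
\qquad x\in(\R^d)^p,\ x'\in(\R^d)^q,
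\end{equation}
where $s$ is the distance between the two point sets and $\delta$ is bounded,
as in \cite{BYY19}. We may take $\delta$ nonincreasing and $C_n\ge1$
nondecreasing.

Write $\xi_A$ for the restriction of a pair $\xi$ of configurations to a set
$A$, and $B_t$ for the closed ball of radius $t$ about $0$. Let $S$ be a
\emph{stopping set}, that is, a measurable closed set $S(\xi)$ such that, for
compact $A$, we have $S(\xi)\subset A$ if and only if $S(\xi_A)\subset A$. Let
$K$ be an invariant probability kernel such that $K_0$ is a measurable function
of $S=S(\Phi,\Gamma)$ and $(\Phi,\Gamma)_S$. Finally, suppose that
$\BP_0(S\not\subset B_t)\le\delta_1(t)$ for a nonincreasing $\delta_1\le1$.

\begin{theorem}\label{t:stop}
For $\alpha$-almost all $y$, the coefficient \eqref{e:kappa2} obeys the
following bounds.
\begin{enumerate}
\item[\rm(i)] Suppose that $C_n=O(n^{an})$ with $0\le a<1$, and that
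$\limsup_{s\to\infty}s^{-b}\log\delta(s)<0$ with $b>0$. Let $0<\zeta\le1$ and
$\zeta<b(1-a)/d$. Then
\[
\kappa(y)\le4\delta_1\big((\|y\|/8)^\zeta\big)+\hat\delta(\|y\|),
\]
where $\hat\delta$ is bounded and decays faster than every power.
Consequently \eqref{e:mix} holds if
$\int_1^\infty s^{d/\zeta-1}\delta_1(s)\,\md s<\infty$.
\item[\rm(ii)] Suppose that $C_n\le n!\,c_0^n$ for some $c_0$, and that
$\delta(s)=0$ for $s\ge r_0>0$. Then $\kappa(y)\le4\delta_1(\|y\|/3)$ whenever
$\|y\|\ge3r_0$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 6.1]{KLLY} the tail bound is also required under every
$\BP_{0,y}$, and $\zeta<b(1-a)/(d+2)$. The next lemma is the total variation
form of the factorial moment expansion \cite{Bla95}. Its argument is that of
\cite{Poi19}.

\begin{lemma}\label{l:ie}
Let $M,M'$ be finite measures on the finite subsets of a bounded Borel set $D$.
Let $m_n,m'_n$, $n\ge0$, be their correlation functions, where $m_0,m_0'$ are
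the total masses. If $\sum_n\frac{2^n}{n!}\int_{D^n}(m_n+m_n')<\infty$, then
\[
\|M-M'\|\le\sum_{n\ge0}\frac{2^n}{n!}\int_{D^n}|m_n-m_n'|\,\md x .
\]
\end{lemma}

\begin{proof}
For $|h|\le1$ put
$h^\sharp(\psi):=\sum_{\chi\subset\psi}(-1)^{|\psi\setminus\chi|}h(\chi)$. Then
$|h^\sharp(\psi)|\le2^{|\psi|}$ and
$h(\varphi)=\sum_{\psi\subset\varphi}h^\sharp(\psi)$. By Fubini's theorem,
$\int h\,\md M=\sum_n\frac1{n!}\int_{D^n}h^\sharp(\{x_1,\dots,x_n\})\,m_n(x)\,\md x$.
Subtract the same formula for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stop}]
Let $\|y\|>2t$ and $D:=B_t\cup(B_t+y)$. Let $\Pi$ be the law of
$(\Phi,\Gamma)_D$ under $\BP_{0,y}$. Let $\Pi'$ be the law obtained by taking
two independent copies of $(\Phi,\Gamma)_{B_t}$ under $\BP_0$ and shifting one
of them by $y$.

For compact $A\subset B_t$, the statements $S(\xi)\subset A$ and
$S(\xi_{B_t})\subset A$ are both equivalent to $S(\xi_A)\subset A$. So the sets
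$S(\xi)$ and $S(\xi_{B_t})$ coincide as soon as one of them lies in $B_t$.
Consider the event $G$ that the stopping sets at $0$ and $y$ lie in their
respective balls. It is determined by the configuration in $D$, and on $G$ so
is $K_y^*\otimes K_0^*$. Since $\Pi'(G^c)\le2\delta_1(t)$, we obtain
\begin{equation}\label{e:couple}
\kappa(y)\le\|\Pi-\Pi'\|+\Pi(G^c)+\Pi'(G^c)\le2\|\Pi-\Pi'\|+4\delta_1(t).
\end{equation}

Under the Palm measures of $\Phi$, the process $\Gamma$ keeps its law and stays
independent of $\Phi$. Hence $\Pi=\Pi_\Phi\otimes\Pi_\Gamma$ and
$\Pi'=\Pi'_\Phi\otimes\Pi'_\Gamma$, and
$\|\Pi-\Pi'\|\le\|\Pi_\Phi-\Pi_\Phi'\|+\|\Pi_\Gamma-\Pi_\Gamma'\|$. Delete the
fixed points $0$ and $y$ from $\Phi$. At $x\in B_t^p$ and $x'\in(B_t+y)^q$, the
correlation functions are
\begin{align*}
&\rho(0,x,y,x')\ \text{ for }\rho(0,y)\Pi_\Phi,
&&\rho(0,x)\rho(y,x')\ \text{ for }\gamma^2\Pi_\Phi',\\
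&\rho(x,x')\ \text{ for }\Pi_\Gamma,
&&\rho(x)\rho(x')\ \text{ for }\Pi_\Gamma'.
\end{align*}
With $n=p+q$, the two entries of each row differ by at most
$C_{n+2}\,\delta(\|y\|-2t)$. Induction in \eqref{e:decay} shows that
$\rho\le c_1^nC_n$ on $(\R^d)^n$, where $c_1:=1+\gamma+\sup\delta$. So all four
entries are $O(c_1^nC_{n+2})$.

In case (ii), take $t=\|y\|/3$. The entries of each row then agree, and
$\rho(0,y)=\gamma^2$. Correlation functions bounded by $n!\,c_2^n$ for some
$c_2$ determine the law of a point process \cite[Proposition 4.12]{LP17}. Thus
$\Pi=\Pi'$, and \eqref{e:couple} gives the claim.

In case (i), Stirling's formula gives $C_{n+2}\le c_3^{n+1}(n!)^a$. For $s>0$
and $w:=(2s)^{1/(1-a)}$ we have
$s^n(n!)^{a-1}=2^{-n}(w^n/n!)^{1-a}\le2^{-n}e^w$. Therefore Lemma \ref{l:ie}
applies to both rows. It bounds $\|\Pi_\Gamma-\Pi_\Gamma'\|$ and
$\|\rho(0,y)\Pi_\Phi-\gamma^2\Pi_\Phi'\|$ by
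\[
E:=c_4\,\delta(\|y\|-2t)\exp\big(c_4t^{d/(1-a)}\big),
\]
with $c_4$ independent of $y$ and $t$. Comparing total masses gives
$|\rho(0,y)-\gamma^2|\le E$, and so
$\|\Pi_\Phi-\Pi_\Phi'\|\le2\gamma^{-2}E$. For $\|y\|\ge8$ choose
$t=(\|y\|/8)^\zeta$. Then $\|y\|-2t\ge3\|y\|/4$, and $E$ decays faster than
every power of $\|y\|$ because $\zeta d/(1-a)<b$. The bound on $\kappa$ now
follows from \eqref{e:couple}, together with $\kappa\le2$ for $\|y\|<8$.
Finally, $\alpha$ is the sum of an atom at $0$ and a measure with the bounded
density $\rho(0,\cdot)$. Integration in polar coordinates gives \eqref{e:mix}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF75} C.~Berg and G.~Forst.
\emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.

\bibitem{BH24} M.~Bj\"orklund and T.~Hartnick.
Hyperuniformity and non-hyperuniformity of quasicrystals.
\emph{Math. Ann.} 389 (2024), 365--426.

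\bibitem{Bla95} B.~B{\l}aszczyszyn.
Factorial moment expansion for stochastic systems.
\emph{Stochastic Process. Appl.} 56 (1995), 321--335.

\bibitem{BYY19} B.~B{\l}aszczyszyn, D.~Yogeshwaran and J.~E.~Yukich.
Limit theory for geometric statistics of point processes having fast decay of
correlations. \emph{Ann. Probab.} 47 (2019), 835--895.

\bibitem{Bre20} P.~Br\'emaud.
\emph{Point Process Calculus in Time and Space}. Springer, 2020.

\bibitem{DFHL24} D.~Dereudre, D.~Flimmel, M.~Huesmann and T.~Lebl\'e.
(Non)-hyperuniformity of perturbed lattices. arXiv:2405.19881.

\bibitem{Dou94} P.~Doukhan.
\emph{Mixing: Properties and Examples}. Springer, 1994.

\bibitem{Fli26} D.~Flimmel.
Fitting regular point patterns with a hyperuniform perturbed lattice.
\emph{Stochastic Process. Appl.} 201 (2026), 105037.

\bibitem{Gab04} A.~Gabrielli.
Point processes and stochastic displacement fields.
\emph{Phys. Rev. E} 70 (2004), 066131.

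\bibitem{GS75} P.~G\'acs and D.~Sz\'asz.
On a problem of Cox concerning point processes in $R^k$ of ``controlled
variability''. \emph{Ann. Probab.} 3 (1975), 597--607.

\bibitem{KLLY} M.~A.~Klatt, G.~Last, L.~Lotz and D.~Yogeshwaran.
Invariant transports of stationary random measures: asymptotic variance,
hyperuniformity, and examples. arXiv:2506.05907.

\bibitem{LR25} R.~Lachi\`eze-Rey.
Hyperuniform random measures, transport and rigidity. arXiv:2510.18392.

\bibitem{LP17} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LK26} L.~Lotz and M.~A.~Klatt.
Persistence of asymptotic variance under transport: from hyperfluctuation to
stealthy hyperuniformity. arXiv:2605.22803.

\bibitem{Poi19} A.~Poinas.
A bound of the $\beta$-mixing coefficient for point processes in terms of their
intensity functions. \emph{Statist. Probab. Lett.} 148 (2019), 88--93.

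\bibitem{TS03} S.~Torquato and F.~H.~Stillinger.
Local density fluctuations, hyperuniformity, and order metrics.
\emph{Phys. Rev. E} 68 (2003), 041113.

\end{thebibliography}

\end{document}
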